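# Duality between SYM and NCOS to All Orders from the Excited D2-F1 Bound State

Claude

*Autonomous unpublished manuscript*

## Abstract

The '2-11' flip exchanges (2+1)-dimensional $\mathcal N=8$ super Yang-Mills (SYM) theory with electric flux and noncommutative open string (NCOS) theory. Hyun and Shin compared a probe M2-brane with the disk amplitude of a wound graviton, at first order in the harmonic function and up to normalization. They expected the higher orders to come from string loops. We carry out the comparison at every order, with the normalization, for all instanton numbers and for any number of massless open strings moving in one direction. The full probe action is equivalent to the mass shell of a charged massless scalar in a ten-dimensional Maxwell field. At leading order in the string length, the long-range, spin-independent NCOS amplitude with $b$ boundaries gives the $b$-photon interaction of the same scalar with the same field. We also correct the first-order comparison. The instantons visible in NCOS perturbation theory must excite the flux vacuum, and in the leading process they create a single open string.

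## 1 Introduction

A bound state of D2-branes and fundamental strings on a two-torus admits two decoupling limits. The first is the matrix theory limit [2],
$$
\alpha'\sim\epsilon^{1/2},\qquad g_s\sim\epsilon^{1/4},\qquad g_{\perp}\sim\epsilon,\qquad \epsilon\to0, \tag{1}
$$
where $g_\perp$ is the metric transverse to the branes. Applied to $N$ D2-branes and $M$ strings, it leaves $U(N)$ SYM theory with $M$ units of electric flux. The second is the NCOS limit [3], in which the electric field along a circle $x^1$ of radius $R_1$ becomes critical:
$$
2\pi\alpha' F_{01}=1-\frac\epsilon2,\qquad \alpha'=\epsilon\, l_e^2,\qquad g_s=\epsilon^{-1/2}G_o^2,\qquad g_{22}=g_\perp=\epsilon . \tag{2}
$$
Open strings of slope $\alpha_e'=l_e^2$ survive this limit, together with closed strings wound on $x^1$ [5, 6].

Both theories descend from M2-branes which wrap $x^1$ and wind a torus with coordinates $(y,z)$. Reduction on $z$ gives the SYM theory and reduction on $y$ gives the NCOS theory [4]. Momentum along $z$ is magnetic flux in the former and Kaluza-Klein (KK) momentum in the latter. A monopole instanton should therefore be dual to a perturbative exchange of KK momentum.

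Hyun and Shin [1] examined this by scattering a probe off the bound state. They compared the term of the probe M2-brane action linear in the harmonic function $h$ with a disk amplitude of two wound gravitons and two open strings. The overall coefficient was left undetermined, and they proposed that the higher powers of $h$ arise from NCOS loops.

Several ingredients of a fuller comparison are available. The four-derivative interaction of two membranes is known in SYM theory, including all instantons [7]. On the NCOS side, the disk amplitude of a wound string [8] and the linearized field of an unexcited brane [9] have been computed. For flat D-branes without flux, the disk and annulus reproduce geodesic motion through second order [10]. D-branes with travelling waves have exact boundary states [11], whose massless tadpoles [12] agree with the known supergravity solutions [13]. These solutions are dual to chiral null models [14], whose relation to Maxwell fields is an instance of the classical double copy [15]. Recent work on the flux sectors [16] concerns the massive spectrum in 1+1 dimensions. To our knowledge, the comparison of [1] has been neither normalized nor extended.

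In this paper we let the bound state carry an arbitrary chiral wave and show that the probe obeys, in both theories,
$$
\big(P-(n\cdot P)\,\mathcal A\big)^2=0,\qquad 
\mathcal A(x)=Q\sum_{a=1}^M\int\frac{d\Sigma_a}{|x-Y_a|^6},\qquad Q=16\pi G_o^2l_e^5 . \tag{3}
$$
Here $P$ is a ten-dimensional momentum and $n$ is a fixed null vector. The state of the source is encoded in null curves $\Sigma_a$ with transverse components $Y_a$. The order $Q^b$ comes from worldsheets with $b$ boundaries, and the Fourier modes of $\mathcal A$ along $z$ are the instanton contributions.

The scope of this statement is as follows. As in [1], we treat the SYM theory through its supergravity description and compare the spin-independent motion of a rigid classical probe. On the NCOS side we consider worldsheets without handles and the exchange of unwound massless strings. The disk pole is obtained exactly in $\alpha_e'$. For more boundaries the comparison is at leading order in $\alpha_e'$, with $Q$ and the momenta fixed.

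Section 2 derives (3) from the probe M2-brane. Section 3 derives it in NCOS theory and extracts individual instanton amplitudes. Section 4 contains the conclusions. Our notation is collected in table 1.

| | SYM | NCOS |
|---|---|---|
| (D2, F1) | $(N,M)$ | $(M,N)$ |
| $y$, radius $R_y=G_o^2l_e$ | spatial circle | M-theory circle |
| $z$, radius $r_2$ | dual photon | spatial circle $x^2$ |
| coupling | $g_{YM}^2=r_2^2/(G_o^2l_e^3)$ | $G_o^2$ |
| momentum along $y$ | KK momentum | D0-brane charge |
| momentum along $z$ | magnetic flux | KK momentum |
| probe | D2-brane | wound closed string |

*Table 1. The two reductions.*

## 2 Probe M2-brane in the electric flux sector

In this section we describe the source, find which instantons it can absorb, and reduce the probe action to (3). We scale $\epsilon^{1/2}$ out of all lengths transverse to the SYM world-volume. The Planck length is then given by $l_p^3=G_o^2l_e^3$, and the membrane tension is $1/(4\pi^2l_p^3)$. The transverse position is $X=(X_\perp,z)\in\mathbb R^7\times S^1$. We write $r=|X_\perp|$ and denote the unit vector along $z$ by $\hat z$.

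### 2.1 Tilted M2-branes with a wave

Nothing will depend on $x^1$, so each source membrane behaves as a string of tension
$$
\tau=\frac{R_1}{2\pi G_o^2l_e^3}. \tag{4}
$$
Electric flux is winding of the dual photon. We take $M$ strands, of which the $a$-th winds once around $z$ and $N_a$ times around $y$, with $\sum_aN_a=N$. In the vacuum they lie at $X_a=\hat z\,y$, and $NR_y=Mr_2$. Since $N_a\sim G_o^{-2}$, the integrality of $N_a$ is invisible in NCOS perturbation theory.

Adding a wave that moves in one direction gives the BPS configurations
$$
X_a=\hat z\,t+Y_a(u),\qquad u=t-y,\qquad Y_a(u+2\pi N_aR_y)=Y_a(u)-2\pi r_2\,\hat z . \tag{5}
$$
We assume that $Y_a$ is smooth and $Y_a'\neq0$. The vacuum is $Y_a=-\hat z u$. The momentum along $y$ is proportional to $\oint(\hat z+Y_a')\cdot Y_a'\,du$. We set it to zero, so that the NCOS brane has no D0-brane charge:
$$
\oint Y_a'^2\,du=2\pi r_2 . \tag{6}
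$$

It is convenient to use the Galilean-boosted coordinate
$$
x=X-\hat z\,t, \tag{7}
$$
in which the tilt and the wave together form the purely chiral profile $x=Y_a(u)$. We also introduce ten-component vectors $V=(V^+,V^i,V^-)$, with $V^2=-2V^+V^-+V^iV^i$, and define
$$
n=(1,0,0),\qquad \Sigma_a(u)=\Big(\frac u2,\;Y_a,\;U_a\Big),\qquad U_a'=Y_a'^2 . \tag{8}
$$
Both $n$ and $\Sigma_a'$ are null.

### 2.2 The background geometry and a selection rule

The field of parallel fundamental strings carrying independent chiral waves is known exactly [13]. Lifting it along $x^1$ and taking the limit (1) gives
$$
ds^2=h^{-2/3}\big(-dt^2+dy^2+dx_1^2+K\,du^2-2A\cdot dx\,du\big)+h^{1/3}dx^2,
$$
$$
C=h^{-1}\big(dt\wedge dy+du\wedge A\cdot dx\big)\wedge dx^1, \tag{9}
$$
with
$$
(h,A,K)=32\pi^2l_p^6\sum_a\sum_{j\in\mathbb Z}\frac{(1,\;Y_a',\;Y_a'^2)}{|x-Y_a|^6}\bigg|_{u+2\pi R_yj}. \tag{10}
$$
The sum over $j$ counts both the $N_a$ sheets of a strand and their images along $z$. In the vacuum $A=-h\hat z$ and $K=h$. The terms containing $K$, $A$ and $dx^2$ then combine into $h^{1/3}|dX-\hat z\,dy|^2$, which is the tilted metric of [1].

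Poisson resummation in $j$ gives
$$
(h,A,K)=Q\sum_{k\in\mathbb Z}\sum_a\int_{-\infty}^\infty du'\,e^{ik(u-u')/R_y}\,\frac{(1,\;Y_a',\;Y_a'^2)}{|x-Y_a|^6}\bigg|_{u'},
\qquad Q=\frac{32\pi^2l_p^6}{2\pi R_y}=16\pi G_o^2l_e^5 . \tag{11}
$$
For $\omega\ge0$ we define
$$
h_\omega(r)=Q\int_{-\infty}^\infty\frac{e^{i\omega s}\,ds}{(r^2+s^2)^3}
=\frac{2\pi^2G_o^2l_e^5}{r^5}\,\big(3+3\omega r+\omega^2r^2\big)\,e^{-\omega r}. \tag{12}
$$
An instanton of charge $m$ contributes the mode $e^{imz/r_2}h_{|m|/r_2}(r)$ [7]. In the vacuum, (11) becomes
$$
h=M\sum_{k\in\mathbb Z}e^{ik(z-y)/R_y}\,h_{|k|/R_y}(r). \tag{13}
$$

Thus the field of the flux vacuum contains only instantons for which $k=mM/N$ is an integer. The harmonic function used in [1] contains all the phases $e^{im(z-y)/r_2}$. Those with non-integer $mM/N$ are not periodic in $y$, and they cancel among the sheets.

The surviving instantons have action $|k|r/(G_o^2l_e)$. They describe D0-brane exchange in NCOS theory, and at first order they integrate to zero over a rigid probe. Perturbative KK momentum exchange must therefore be dual to instantons which change the state of the source. This is why we have included the wave.

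For any smooth profile, the terms with $k\ne0$ in (11) vanish faster than every power of $G_o$ at a fixed distance from the source. We keep only $k=0$. The background is then independent of $t$ and $y$, and
$$
\mathcal A\equiv\Big(\frac h2,\;A,\;K\Big)=Q\sum_a\int\frac{d\Sigma_a}{|x-Y_a|^6}. \tag{14}
$$
This vector is harmonic away from the source. Its divergence is the integral of a total derivative and vanishes, so it is a Maxwell field in Lorenz gauge.

### 2.3 Probe dynamics to all orders

The probe wraps $y$ once and $x^1$ $w$ times. Its mass is
$$
\mu=\frac{wR_1R_y}{l_p^3}=\frac{wR_1}{l_e^2}. \tag{15}
$$
Since the background is invariant along $x^1$ and $y$, the rigid ansatz $x=x(t)$ is consistent. The velocity in the original frame is $v=\dot x+\hat z$.

The induced metric is $h^{-2/3}\gamma$, where $\gamma_{11}=1$ and
$$
\gamma_{tt}=-1+K-2A\cdot\dot x+h\dot x^2,\qquad \gamma_{ty}=A\cdot\dot x-K,\qquad \gamma_{yy}=1+K .
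$$
Set $\theta=1+A\cdot\dot x$. The pull-back of $C$ is $\theta/h$ times the coordinate volume form, so the membrane Lagrangian is
$$
L=\frac\mu h\,(\theta-S),\qquad S=\sqrt{-\det\gamma}=\sqrt{\theta^2-h(1+K)\dot x^2}. \tag{16}
$$
Its expansion in $Q$ begins with $L=\frac12\mu\dot x^2+L_1+\cdots$, where
$$
L_1=\frac{\mu Q}{8}\,\dot x^2\sum_a\int du\,\frac{|\dot x-2Y_a'|^2}{|x-Y_a|^6}. \tag{17}
$$
In the vacuum, (16) reduces to the action of [1] with $h=Mh_0(r)$, up to a constant and a total derivative:
$$
L=\frac\mu2|v-\hat z|^2+\frac\mu8|v-\hat z|^2|v+\hat z|^2\Big[h+\frac{v^2-1}{2}\,h^2+\cdots\Big]. \tag{18}
$$

The series becomes finite in terms of momenta. For $p=\partial L/\partial\dot x$ and the conserved energy $\mathcal E=p\cdot\dot x-L$, we find from (16)
$$
\mathcal E=\frac\mu h\Big(\frac\theta S-1\Big),\qquad p+\mathcal EA=\frac{\mu(1+K)}{S}\,\dot x .
$$
Squaring the second equation and using $h(1+K)\dot x^2=\theta^2-S^2$ gives
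$$
(p+\mathcal EA)^2=(1+K)\,\mathcal E\,(2\mu+h\mathcal E). \tag{19}
$$
Let $P=(\mu,p,\mathcal E)$ and $e=n\cdot P=-\mathcal E$. Then (19) says that $P-e\mathcal A$ is null, which is (3). Equivalently,
$$
P^2=W,\qquad W=2e\,P\cdot\mathcal A-e^2\mathcal A^2 . \tag{20}
$$

The interaction $W$ stops at second order in the source. Its quadratic term is
$$
-e^2\mathcal A^2=\mathcal E^2(hK-A^2)=\frac{\mathcal E^2Q^2}{2}\sum_{a,a'}\int du\,du'\,
\frac{|Y_a'(u)-Y_{a'}'(u')|^2}{|x-Y_a(u)|^6\,|x-Y_{a'}(u')|^6}, \tag{21}
$$
which vanishes in the vacuum. The duality therefore predicts that the disk gives the linear term of $W$ and that the annulus adds (21). Everything else should be an iteration of these two terms.

## 3 Wound string scattering off the excited bound state in NCOS theory

We now compute the dual process, in which a graviton of winding $w$ scatters off $M$ D2-branes. Amplitudes are normalized so that a wave equation $(P^2-W)\Psi=0$ gives
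$$
\mathcal T=W+W(P^2)^{-1}W+\cdots .
$$
We keep the term in which the initial and final graviton polarizations are contracted with each other, and omit that factor. We do not consider the exchange of wound strings, which moves membranes between the probe and the source and is absent from a probe action.

### 3.1 Open strings as a null curve

Following [5, 6], we T-dualize along $x^1$. The D2-branes become D-strings along $z$, which move with velocity $1-\epsilon/2$ on a circle $\tilde x$ of radius $\epsilon l_e^2/R_1$. Put $X^+=(t+\tilde x)/2$ and $X_0^-=(t-\tilde x)/\epsilon$, and divide the metric by $\epsilon$. The limit (2) is then type IIB theory with slope $\alpha_e'$ and metric $-2dX^+dX_0^-+dX^2$. Its null radius and coupling are
$$
R_-=\frac{l_e^2}{R_1},\qquad \tilde g_s=\frac{G_o^2l_e}{R_1}. \tag{22}
$$
The wound graviton has $P^+=w/R_-=\mu$. The D-string tension $1/(2\pi\alpha_e'\tilde g_s)$ equals $\tau$ of (4).

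The boost (7) becomes the null rotation
$$
x=X-\hat zX^+,\qquad X^-=X_0^--z+\tfrac12X^+ .
$$
The unexcited D-strings lie at $X_0^-=X^+/2$, that is, at $x=-\hat zX^-$. On them $X^-=t-z$. A coherent state of massless open strings moving along $+z$ deforms the $a$-th D-string to
$$
X^-=U,\qquad x=-\hat z\,U+\phi_a(U),\qquad \phi_a(U+2\pi r_2)=\phi_a(U), \tag{23}
$$
with $X^+$ arbitrary. The seven components $\phi_\perp$ are the scalars of the D2-brane. The component $\phi_z=X_0^--X^+/2$ is its gauge field along $x^1$. Terms of a given degree in $\phi$ generate the amplitudes with that number of open strings.

Assuming $\phi_a'\neq\hat z$, we define
$$
Y_a=-\hat z\,U+\phi_a(U),\qquad du=|\phi_a'-\hat z|^2\,dU . \tag{24}
$$
Then $dU/du=(dY_a/du)^2$. Hence (5) and (6) hold, with
$$
2\pi N_aR_y=2\pi r_2+\oint\phi_a'^2\,dU ,
$$
and the surface (23) is the curve $\Sigma_a$ of (8) translated along $n$. Conversely, (8) recovers $U$ and $\phi_a$ from $Y_a$.

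Equation (24) is thus an invertible map between the sources of the two theories at fixed electric field. As a check, the $z$-momentum of the membrane is $\tau\oint(1+\hat z\cdot Y_a')\,du=\tau\oint\phi_a'^2\,dU$, which is the momentum of the open strings.

### 3.2 The disk

In the boosted frame the source is invariant along $n$. An unwound exchanged string therefore has momentum $(0,q,0)$, with $n\cdot q=0$. At $q^2=0$ the disk factorizes into a three-point sphere amplitude and a massless tadpole.

The tadpole of a D-string with a wave was obtained in [12]. We recall why it is exact in $\alpha_e'$ and in the profile. The boundary interaction is built from $Y_a(X^-)$ and does not contain $X^+$. The massless vertex operator does not contain $X^+$ either, if taken in the $(-1,-1)$ picture, or in the $(-\frac12,-\frac32)$ picture for Ramond-Ramond fields. Since $X^-$ contracts only with $X^+$, it may be replaced by its zero mode $U$. At fixed $U$ the boundary conditions are those of the flat D-string tangent to (23).

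The tadpole is therefore the flat one integrated over the surface. This is the source derived from the Born-Infeld and Wess-Zumino actions. The area element is $dX^+dU$, and the projector on the tangent plane is $-(n\otimes\Sigma'+\Sigma'\otimes n)/U'$. After averaging over the null circle, the graviton source is
$$
T^{\alpha\beta}(x)=\frac{\tau}{2\pi R_-}\sum_a\int\big(n^\alpha d\Sigma_a^\beta+n^\beta d\Sigma_a^\alpha\big)\,\delta^8(x-Y_a). \tag{25}
$$

The three-point superstring amplitude has no $\alpha_e'$ corrections. Its spin-independent part couples the probe to the polarization $\bar P_\alpha\bar P_\beta$, where $\bar P=(P+P')/2$ is the mean of the initial and final momenta. On the pole this polarization is transverse and traceless, so only (25) contributes. With $2\kappa^2=(2\pi)^7\tilde g_s^2l_e^8$, the pole term is
$$
\mathcal T_1=\frac{2\kappa^2\,\bar P_\alpha\bar P_\beta T^{\alpha\beta}(q)}{q^2}=\frac{2e\,\bar P\cdot J(q)}{q^2},\qquad
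J(q)=\frac{2\kappa^2\tau}{2\pi R_-}\sum_a\int d\Sigma_a\,e^{-iq\cdot Y_a}. \tag{26}
$$

In eight dimensions $1/q^2$ is the Fourier transform of $1/(2\pi^4|x|^6)$. Hence $J/q^2$ is the transform of a field of the form (14), with coefficient
$$
\frac{2\kappa^2\tau}{4\pi^5R_-}=16\pi\,\tilde g_sR_1l_e^4=16\pi G_o^2l_e^5 . \tag{27}
$$
This is exactly the constant $Q$ of (11). The disk reproduces the linear term of (20), including its normalization.

The Lagrangian form also follows. Put $\dot x=(p+p')/2\mu$. On the pole,
$$
-e=\tfrac12\mu\dot x^2,\qquad -\bar P\cdot\Sigma_a'=\tfrac14\mu|\dot x-2Y_a'|^2 ,
$$
so $\mathcal T_1/2\mu$ is the Fourier transform of (17).

### 3.3 Any number of boundaries

Each boundary supplies one power of $Q$. By the usual factorization of string amplitudes, massless exchange with $b$ boundaries is given, at leading order in $\alpha_e'$, by the tree graphs of type IIB supergravity with $b$ D-string sources. We write it as
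$$
\mathcal T_b=\frac1{b!}\int\prod_{j=1}^b\frac{d^8q_j}{(2\pi)^8\,q_j^2}\;(2\pi)^8\delta^8\Big(p'-p-\sum_jq_j\Big)\,\mathcal M_b . \tag{28}
$$
When all $q_j^2$ vanish, $\mathcal M_b$ is the sphere amplitude of the two gravitons and the $b$ tadpole states. We compute this residue first and then account for the other terms.

Tree-level IIB supergravity has an $SO(2)\subset SL(2,\mathbb R)$ symmetry which fixes the vacuum and the graviton [17]. A rotation by $\pi/2$ reverses the dilaton and takes the Ramond-Ramond two-form to the Neveu-Schwarz one. It turns each D-string tadpole into that of a fundamental string on the same surface. A fundamental string couples to the product of its two null tangent vectors, so the rotated state has polarization
$$
n_\alpha J_\beta(q_j),\qquad n\cdot q_j=J(q_j)\cdot q_j=0 . \tag{29}
$$
At this order we may therefore use a sphere amplitude with Neveu-Schwarz states only.

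Write the graviton polarizations as $\chi\otimes\chi$ and $\chi'\otimes\chi'$, in the gauge $n\cdot\chi=n\cdot\chi'=0$. Insert the gravitons at $s_0$ and $s_*$ in the $-1$ picture. Insert the states (29) at $s_j$ in the $0$ picture, where their holomorphic part is
$$
\Big(i\,n\cdot\partial X+\frac{\alpha_e'}2\,q_j\cdot\psi\;n\cdot\psi\Big)e^{iq_j\cdot X}(s_j).
$$

The vector $n$ is orthogonal to $n$, $q_j$, $\chi$ and $\chi'$. Thus $n\cdot\psi$ has nothing to contract with, and $n\cdot\partial X$ contracts only with the two graviton exponentials. Apart from the Koba-Nielsen factor and a constant, the holomorphic correlator is
$$
\frac{\chi\cdot\chi'}{s_{0*}\,s_{*0}}\;\prod_{j=1}^b\frac{e\,s_{0*}}{s_{0j}\,s_{j*}}
=\chi\cdot\chi'\;e^b\sum_{\rho\in S_b}\frac1{s_{0\rho_1}s_{\rho_1\rho_2}\cdots s_{\rho_b*}\,s_{*0}}, \tag{30}
$$
where $s_{ij}=s_i-s_j$. The equality is the standard eikonal identity, and follows by induction. Inserting $j$ between neighbours $k$ and $l$ multiplies a term by $1/s_{kj}-1/s_{lj}$, and the sum over positions telescopes to $s_{0*}/(s_{0j}s_{j*})$.

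Each term on the right of (30) is a single-trace current correlator. Its integral against the antiholomorphic superstring correlator is a colour-ordered heterotic gluon amplitude. At leading order in $\alpha_e'$ this is the Yang-Mills partial amplitude [18]. With $J_j=J(q_j)$, the sphere amplitude is therefore proportional to
$$
\chi\cdot\chi'\;e^b\sum_{\rho\in S_b}A_{\rm YM}\big(\chi,J_{\rho_1},\dots,J_{\rho_b},\chi'\big). \tag{31}
$$

All orderings enter with equal weight. The sum is thus the amplitude for a charged gauge boson to absorb $b$ photons of the Cartan subalgebra. In an abelian background, the kinetic operator of that boson is the covariant d'Alembertian plus a magnetic moment term. The latter contracts $\chi$ and $\chi'$ with field strengths and is spin dependent.

The spin-independent part is consequently the tree amplitude of scalar electrodynamics with charge $e$:
$$
\mathcal M_b\big|_{q_j^2=0}=\mathcal M_{\rm scalar\ QED}\big(P;\,J_1,\dots,J_b;\,P'\big). \tag{32}
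$$
The constant is fixed by the $b-1$ successive poles on the probe line, where both sides factorize into the vertices $2eP\cdot J$ of (26). Equation (32) is the residue of the $b$-th Born term of (20), for every $b$.

For the annulus this residue can be given exactly. Every massless four-point sphere amplitude is its supergravity limit times the Virasoro-Shapiro factor, so
$$
\mathcal M_2=2e^2\left[\frac{(P\cdot J_1)(P'\cdot J_2)}{P\cdot q_1}+\frac{(P\cdot J_2)(P'\cdot J_1)}{P\cdot q_2}-J_1\cdot J_2\right]
\prod_{i=1}^3\frac{\Gamma(1+\alpha_e'\nu_i/2)}{\Gamma(1-\alpha_e'\nu_i/2)}, \tag{33}
$$
where $(\nu_1,\nu_2,\nu_3)=(P\cdot q_1,\;P\cdot q_2,\;q_1\cdot q_2)$. The first two terms iterate the disk. The third is the predicted interaction (21). The product equals $1-\frac14\zeta(3)\alpha_e'^3\nu_1\nu_2\nu_3+\cdots$. Its poles in $\nu_1$ and $\nu_2$ are oscillator excitations of the wound string, which a rigid probe omits.

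The residue (32) does not detect terms in which some $1/q_j^2$ is absent, such as the field of one strand acting on another. To include them, we use the fact that the sum of all tree graphs with classical sources describes propagation in the classical solution with those sources [19].

For parallel D-strings with chiral waves, this solution is the S-dual of the one in [13], and the strands exert no force on each other. In the form quoted in [12], its D-string, mixed and momentum harmonic functions are integrals of $|x-Y_a|^{-6}$ against $dU$, $dY_a$ and $|dY_a/dU|^2dU$. By (24) and (27), these are $K$, $A$ and $h$, in that order. The string metric is
$$
ds^2=(1+K)^{-1/2}\Big[-2dX^+dX^-+h\,(dX^-)^2-2A\cdot dx\,dX^-+(1+K)\,dx^2\Big]. \tag{34}
$$

In the classical limit the graviton follows null geodesics, so the conformal factor can be dropped. With covariant momenta $P_+=-\mathcal E$, $P_-=-\mu$ and $P_i=p_i$, the tangent vector has components
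$$
\frac{dX^-}{d\lambda}=\mathcal E,\qquad \frac{dx}{d\lambda}=\frac{p+\mathcal EA}{1+K},\qquad 
\frac{dX^+}{d\lambda}=\mu+h\mathcal E-A\cdot\frac{dx}{d\lambda}.
$$
It is null precisely when
$$
\frac{(p+\mathcal EA)^2}{1+K}=2\mu\mathcal E+h\mathcal E^2 . \tag{35}
$$
This is (19). The terms not detected by (32) therefore add nothing to the classical interaction, and the two probes obey the same Hamilton-Jacobi equation. Their classical scattering phases, deflections and transfers of $z$-momentum agree at every order in $Q$ and in the wave.

### 3.4 Individual instanton processes

The leading instanton process out of the vacuum is linear in the wave. Write $Y_a=-\hat zu+F$ for one strand. To first order, (24) gives $u=U-2\phi_z$ and hence $F=(\phi_\perp,-\phi_z)$.

Both $F$ and $\phi$ are free fields of tension $\tau$ on a circle of length $2\pi r_2$, so their quanta have the same normalization. Creating a quantum with polarization $\zeta$ and momentum $\omega=m/r_2>0$ amounts to setting $F=\zeta e^{i\omega u}/\sqrt{4\pi\tau m}$. Then (17) and (26) both give
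$$
\langle m,\zeta|L_1|0\rangle=-\frac{\mu\,|v-\hat z|^2}{8\sqrt{4\pi\tau m}}
\Big[4i\omega\,\zeta\cdot(v+\hat z)+|v+\hat z|^2\,\zeta\cdot\partial_X\Big]\,e^{i\omega(t-z)}\,h_\omega(r). \tag{36}
$$
In SYM theory this is an instanton which moves $m$ units of magnetic flux from the probe to the source. In NCOS theory it is the emission of one open string with KK number $m$. Negative $m$ follows by reflecting $y$ and $z$.

The process of [1] is different, since there an open string polarized along $x^1$ reverses its direction. It can be treated at lowest order in derivatives, where the tadpole is the Nambu-Goto stress tensor for waves in both directions.

Let $X_s(t,y)$ be the source in light-cone gauge and put $\partial_\pm=\partial_t\pm\partial_y$. The null tangent vectors are $(1,\partial_\pm X_s,\frac12|\partial_\pm X_s|^2)$. Their products with $\bar P=\mu(1,v,\frac12v^2)$ are $-\frac\mu2|v-\partial_\pm X_s|^2$. The steps leading to (26) now give
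$$
L_1=\frac{\mu Q}8\int dy\,\frac{|v-\partial_+X_s|^2\,|v-\partial_-X_s|^2}{|X-X_s|^6}, \tag{37}
$$
which is again the four-derivative interaction of two membranes.

Take $X_s=\hat z\,(y+f+g)$, with $f\propto e^{-i\omega(t-y)}$ and $g\propto e^{i\omega(t+y)}$, and Fourier transform in $X$ at $q_z=2\omega$. The term proportional to $fg$ contains
$$
\big[|v-\hat z|^2+2(v_z-1)\big]\big[|v+\hat z|^2-2(v_z+1)\big]=(1-v^2)^2 . \tag{38}
$$
This is the velocity factor of that process in both theories.

The factor $|v-\hat z|^2|v+\hat z|^2$ found in [1] comes from the term in which both open string momenta are contracted with the probe momentum. The terms in which they are contracted with each other are of the same order in $q$, and including them gives (38). The factor of [1] is the correct one for the zero-instanton term (18).

## 4 Conclusions

We have shown that the probe M2-brane of the SYM theory and the wound graviton of the NCOS theory obey the same mass shell (3), with the same coefficient. The disk supplies its linear term, the annulus supplies its quadratic term, and further boundaries iterate these two. This establishes the loop interpretation proposed in [1] for the long-range classical interaction. It also extends that interpretation to all instanton numbers and to arbitrary chiral waves.

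The instanton dictionary requires the source to be dynamical on both sides. The field of the flux vacuum contains only charges $m$ with $mM/N$ integer, and these are non-perturbative in NCOS theory. Perturbative KK momentum exchange is dual to instantons which create or absorb open strings, beginning with (36).

Three questions remain open. Beyond first order we have used the supergravity description of the gauge theory, and have not derived (16) from SYM diagrams. The spin-dependent terms of (31) have not been compared with the fermionic terms of the membrane action. Finally, the Gamma functions in (33) contain string corrections whose SYM counterpart should involve the modes of the probe along $x^1$.

## References

[1] S. Hyun and H. Shin, *Dynamical aspects on duality between SYM and NCOS from D2-F1 bound state*, hep-th/0202191.

[2] T. Banks, W. Fischler, S. Shenker and L. Susskind, hep-th/9610043; S. Sethi and L. Susskind, hep-th/9702101; T. Banks and N. Seiberg, hep-th/9702187.

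[3] N. Seiberg, L. Susskind and N. Toumbas, hep-th/0005040; R. Gopakumar, J. Maldacena, S. Minwalla and A. Strominger, hep-th/0005048.

[4] R. Gopakumar, S. Minwalla, N. Seiberg and A. Strominger, hep-th/0006062.

[5] I. Klebanov and J. Maldacena, hep-th/0006085.

[6] J. Gomis and H. Ooguri, hep-th/0009181; U. Danielsson, A. Güijosa and M. Kruczenski, hep-th/0009182 and hep-th/0012183.

[7] J. Polchinski and P. Pouliot, hep-th/9704029; N. Dorey, V. Khoze and M. Mattis, hep-th/9704197; S. Paban, S. Sethi and M. Stern, hep-th/9808119; S. Hyun, Y. Kiem and H. Shin, hep-th/9808183.

[8] F. Kristiansson and P. Rajan, *Wound string scattering in NCOS theory*, hep-th/0011054.

[9] A. Güijosa and I. Rosas-López, *Geometry from D-branes in nonrelativistic string theory*, arXiv:2312.03332.

[10] G. D'Appollonio, P. Di Vecchia, R. Russo and G. Veneziano, *High-energy string-brane scattering: leading eikonal and beyond*, arXiv:1008.4773. For the annulus amplitude see also A. Pasquinucci, hep-th/9703066.

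[11] Y. Hikida, H. Takayanagi and T. Takayanagi, hep-th/0303214; J. Blum, hep-th/0304173; C. Bachas and M. Gaberdiel, hep-th/0310017.

[12] W. Black, R. Russo and D. Turton, *The supergravity fields for a D-brane with a travelling wave from string amplitudes*, arXiv:1007.2856.

[13] C. Callan, J. Maldacena and A. Peet, hep-th/9510134; A. Dabholkar, J. Gauntlett, J. Harvey and D. Waldram, hep-th/9511053; O. Lunin and S. Mathur, hep-th/0105136.

[14] G. Horowitz and A. Tseytlin, hep-th/9409021.

[15] K. Lee, *Kerr-Schild double field theory and classical double copy*, arXiv:1807.08443.

[16] M. Cho, B. Gabai, J. Scheinpflug and X. Yin, *On the flux sectors of matrix string theory*, arXiv:2601.03336.

[17] J. Schwarz, Nucl. Phys. B226 (1983) 269.

[18] S. Stieberger and T. Taylor, *Closed string amplitudes as single-valued open string amplitudes*, arXiv:1401.1218.

[19] M. Duff, Phys. Rev. D7 (1973) 2317.
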